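\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Contracting billiards in arbitrary polygons]{Contracting billiards in arbitrary polygons: finitely and infinitely many ergodic SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the typical orbits of a billiard with a contracting reflection law in an arbitrary polygon, parallel sides being allowed. Almost every orbit either lies in the basin of one of countably many ergodic SRB measures or is statistically attracted by the orbits of period two. The number of measures is finite for every rectangle, and for every polygon with the linear law outside a countable set of contraction factors. On the other hand, every smooth increasing law with positive derivative has a table with infinitely many ergodic SRB measures.
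\end{abstract}

\maketitle

\section{Introduction}

A polygonal billiard with specular reflections is conservative and has zero Lyapunov exponents. If each collision pulls the outgoing direction towards the normal, it becomes dissipative and typically chaotic \cite{MPS,AMS}. The one obstruction to uniform hyperbolicity is the set $\PP$ of points of period two, which bounce perpendicularly between parallel sides facing each other \cite{SRB14}.

The case $\PP=\emptyset$ was settled by Del Magno, Lopes Dias, Duarte and Gaiv\~ao \cite{DLDG}. For $C^2$ contracting laws with $f'>0$, they proved that there are finitely many ergodic Sinai--Ruelle--Bowen (SRB) measures, that their basins have full Lebesgue measure, and that their Bernoulli components mix exponentially. Related work deals with strongly contracting laws \cite{slap} and with polytopes \cite{DGS}. For $\PP\neq\emptyset$ we know only of results on particular tables, such as the square \cite{square}, rectangles and regular polygons \cite{SRB14}.

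In this paper we treat all polygons. A \emph{contracting reflection law} will be any nondecreasing function $f$ on $[-\pi/2,\pi/2]$ with $f(0)=0$ and Lipschitz constant less than one. It need not be smooth or injective. We write $\Phi$ for the billiard map and $\chi$ for its Lyapunov exponent along families of parallel rays.

\begin{theorem}\label{th:A}
For every polygon and every contracting reflection law, the ergodic SRB measures form an at most countable, possibly empty, family with the following properties.
\begin{enumerate}
\item Lebesgue almost every point $x$ either belongs to the basin of one of them, or satisfies $\chi(x)=0$ and $\frac1n\sum_{j<n}\dist(\Phi^jx,\PP)\to0$.
\item For each $h>0$, only finitely many of them have exponent larger than $h$. Every SRB measure is a convex combination of them.
\item Each of them has finitely many Bernoulli components, and the periodic points are dense in its support. If the support does not meet $\overline\PP$, the components have exponential decay of correlations for H\"older observables.
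\end{enumerate}
\end{theorem}

One would like to add that the family is finite, and that the remaining orbits converge to orbits of period two. This is true unless there is a \emph{parabolic connection}, that is, a trajectory that leaves the boundary of $\PP$ and returns to it asymptotically (Definition~\ref{de:connection}).

\begin{theorem}\label{th:B}
If there is no parabolic connection, then there are finitely many ergodic SRB measures, and Lebesgue almost every point belongs to the basin of one of them or converges to an orbit of period two. There is no parabolic connection in each of the following cases:
\begin{enumerate}
\item[(a)] the polygon has no parallel sides facing each other;
\item[(b)] any two sides are parallel or perpendicular, as in a rectangle;
\item[(c)] the polygon is arbitrary, $f(\theta)=\sigma\theta$, and $\sigma\in(0,1)$ lies outside a countable set depending on the polygon.
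\end{enumerate}
\end{theorem}

In case (a) we recover the ergodic conclusions of \cite{DLDG} for a larger class of laws. (The density of periodic points is stated there for the whole attractor, and here for the supports.) Palis conjectured that finitely many attractors are enough for a dense set of systems \cite{Palis}. Case (c) gives such a statement without perturbing the table.

For all polygons, however, the finiteness statement is false, and it fails for every law considered in \cite{DLDG}.

\begin{theorem}\label{th:C}
Let $f$ be a $C^1$ contracting reflection law with $f'(0)>0$.
\begin{enumerate}
\item Some polygon with at most five sides has infinitely many ergodic SRB measures.
\item Some polygon with at most five sides has a set of points of positive Lebesgue measure that neither belong to the basin of an SRB measure nor converge to an orbit of period two.
\end{enumerate}
\end{theorem}

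Thus neither the countable family nor the averaged convergence in Theorem~\ref{th:A} can be improved. Monotonicity of $f$ cannot be dropped either, even when $\PP=\emptyset$ (Proposition~\ref{pr:nonmonotone}). We do not treat decreasing laws, and we obtain no rate of mixing for measures whose support touches $\overline\PP$.

Theorem~\ref{th:A} is an analogue of Burguet's theorem on $C^\infty$ surface diffeomorphisms \cite{Bur}. The theory of Pesin and Sataev \cite{Pe,Sa} used in \cite{DLDG} requires uniform hyperbolicity, so we work instead with a Markov chain on families of parallel rays, in the spirit of Hofbauer's extension \cite{Ho}. The idea that monotonicity of $f$ forces linear branching is taken from \cite{DLDG}. The use of fractional powers in the growth lemma follows Chernov and Zhang \cite{CZ}, and our norms are an elementary case of those of Demers and Liverani \cite{DL}.

Section~\ref{se:map} fixes the notation, and Section~\ref{se:branching} contains the basic estimates. Theorem~\ref{th:A} is proved in Sections~\ref{se:srb} and~\ref{se:mixing}, Theorem~\ref{th:B} in Section~\ref{se:finite}, and Theorem~\ref{th:C} in Section~\ref{se:examples}.

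\section{Billiard map}\label{se:map}

Let $P$ be a simple polygon of perimeter one with $d$ sides. Sides are open segments, and interior angles equal to $\pi$ are allowed. Fix a Lipschitz constant $\lambda\in(0,1)$ for $f$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $P$ and $f$.

A point of the phase space is a pair $x=(s,\theta)$. Here $s$ is the arclength parameter of a point on a side, and $\theta\in(-\pi/2,\pi/2)$ is the angle between the inner normal and the velocity, positive towards increasing $s$. The \emph{flight} of $x$ is the segment travelled until the particle meets $\partial P$. If it goes from side $i$ to the point $s_1$ of side $j$, then
\[
\Phi(s,\theta)=(s_1,f(\bar\theta_1)),\qquad \bar\theta_1=\beta_{ij}-\theta,
\]
where $\bar\theta_1$ is the angle of incidence and $\beta_{ij}$ is a constant. If it ends at a vertex, $\Phi(x)$ is undefined. The flight is \emph{parallel} if $\beta_{ij}=0$, and \emph{oblique} otherwise. We write $\Phi^nx=x_n=(s_n,\theta_n)$, and call the sequence $(w_n)_{n\ge0}$ of sides visited the \emph{itinerary} of $x$. After one collision $|\theta|\le\lambda\pi/2$, and from now on we consider only such angles.

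Let $X,Y$ be Cartesian coordinates in which side $i$ lies on $Y=0$, with $X=s$ there and $Y>0$ on the inner side. The line of the flight passes through a point $z$ if and only if
\begin{equation}\label{eq:line}
s=X(z)-Y(z)\tan\theta .
\end{equation}
Taking $z$ on the line of side $j$ gives the inverse branch $s=g_\theta(s_1)$, an affine map with slope $-\cos\bar\theta_1/\cos\theta$. Taking for $z$ the vertices gives $d$ \emph{critical points} $s$ for each $\theta$. They depend on $\theta$ in a Lipschitz way, and away from them the side reached is locally constant. Hence:
\begin{equation}\label{eq:stable}
\parbox{0.85\textwidth}{if $s$ is farther than $C(|s-s'|+|\theta-\theta'|)$ from the critical points for $\theta$, then $(s,\theta)$ and $(s',\theta')$ reach the same side.}
\end{equation}

\subsection{Beams}
A \emph{beam} is a horizontal segment $B=I\times\{\theta\}$, where $I$ is an open interval in a side. We write $|B|$ for its length and $\Leb_B$ for its normalized Lebesgue measure. A \emph{piece of order $n$} is a nonempty set $\gamma$ formed by the points of $B$ with given $w_0,\dots,w_n$. Two flights with the same angle and the same pair of sides bound a quadrilateral inside $P$, so pieces are open intervals. They cover $B$ up to finitely many points. The map $\Phi^n$ is affine on $\gamma$, and $\Phi^n\gamma$ is a beam. For $x\in\gamma$ put
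\begin{equation}\label{eq:kappa}
\kappa_\gamma=\kappa_n(x)=\frac{|\gamma|}{|\Phi^n\gamma|}=\frac{\cos\theta_n}{\cos\theta_0}\prod_{j=1}^n\frac{\cos\bar\theta_j}{\cos\theta_j},
\end{equation}
and let $\chi(x)=\limsup_n-\frac1n\log\kappa_n(x)$.

\begin{lemma}\label{le:expansion}
If $m$ of the first $n$ flights of $x$ are oblique, then $\kappa_n(x)\le Ce^{-cm}$. Moreover $\kappa_n(x)\le C\min_{1\le j\le n}\cos\bar\theta_j$.
\end{lemma}

\begin{proof}
The $j$th factor of the product in \eqref{eq:kappa} is at most $\cos\bar\theta_j/\cos(\lambda\bar\theta_j)$, which is at most one and decreases with $|\bar\theta_j|$. If the flight of $x_j$ is oblique and $j\ge1$, then $|\bar\theta_j|+|\bar\theta_{j+1}|\ge|\theta_j|+|\bar\theta_{j+1}|\ge c$.
\end{proof}

\begin{defn}
An invariant Borel probability $\mu$ is an \emph{SRB measure} if $\chi>0$ almost everywhere and its conditional measures on the lines $\theta=\mathrm{const}$ are absolutely continuous. Its \emph{basin} is the set of points whose empirical measures converge weakly to $\mu$.
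\end{defn}

For smooth laws the unstable manifolds are horizontal segments \cite{DLDG}, so this is the usual requirement. Since $\Phi$ need not be injective, the Bernoulli property refers to the natural extension.

\subsection{Channels}
A \emph{channel} is a maximal open rectangle in $P$ swept by orbits of period two between a given pair of sides. Its two sides on which these orbits bounce are its \emph{walls}, and the other two are its \emph{edges}. Every edge contains a vertex, so there are finitely many channels. We declare their corners to be vertices, so that walls are sides of $P$. This affects only countably many points of each beam. A \emph{channel flight} joins the two walls of a channel.

A \emph{run} is a sequence of consecutive parallel flights. Let $\xi$ be a coordinate along the common direction of its sides. The \emph{tilt} $\varphi$ of one of its flights is the angle with the normal, positive if $\xi$ increases. The tilts in a run do not change sign, and $|\varphi_{j+1}|\le\lambda|\varphi_j|$.

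\begin{lemma}\label{le:run}
At most $2d$ flights of a run are not channel flights.
\end{lemma}

\begin{proof}
Parallel flights with tilt zero are channel flights. Along the others $\xi$ is strictly monotone, so the abscissa of a vertex belongs to the $\xi$-range of at most two of them. If the range of a flight contains no such abscissa, then the part of $P$ around the flight in a slightly wider strip is a rectangle, which lies in a channel.
\end{proof}

A channel flight starts within distance $|\varphi|$ of $\PP$. So long runs come close to $\PP$, and the sum of the distances to $\PP$ along a run is bounded. By Lemma~\ref{le:expansion},
\begin{equation}\label{eq:zero}
\chi(x)=0\quad\Longrightarrow\quad\frac1n\sum_{j<n}\dist(x_j,\PP)\to0 .
\end{equation}

An orbit with finitely many oblique flights is \emph{trapped}. It has $\chi=0$, ends up in one channel, and converges to an orbit of period two or to an edge. The latter happens for only countably many points of a beam.

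\section{Growth of the branching number}\label{se:branching}

A piece of order $j$ is \emph{$\zeta$-regular} if $\cos\bar\theta_l\ge\zeta$ for $1\le l\le j$. It is \emph{cut} if it is not a piece of order $j+1$.

\begin{lemma}\label{le:branch}
Given $n$ and $\zeta>0$, every sufficiently short beam has an endpoint $e$ such that a $\zeta$-regular piece of order less than $n$ can be cut only if $e$ is one of its endpoints.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $B^k$ shrinking to a point $(s_0^*,\theta_0^*)$. Passing to a subsequence, assume that their angles are all at least $\theta_0^*$. The opposite case is symmetric, with left and right exchanged.

Each $B^k$ has a $\zeta$-regular piece $\gamma^k$ of order $j<n$ that is cut and whose left endpoint $y^k$ is interior to $B^k$. So the flight of $\Phi^iy^k$ ends at a vertex $v$ for some $i<j$, and the flight of $\Phi^jz^k$ ends at a vertex $v'$ for some $z^k\in\gamma^k$. We may assume that $i,j,v,v'$ and the itinerary do not depend on $k$. Extend the affine functions $s_l$, $l\le j$, from $\gamma^k$ to $y^k$. By regularity, the orbits of $y^k$ and $z^k$ converge to a common limit $(s_l^*,\theta_l^*)$. Put
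\[
u_l=(-1)^l(s_l-s_l^*),\qquad \Delta_l=(-1)^l(\tan\theta_l-\tan\theta_l^*).
\]
Since $f$ is nondecreasing, $\Delta_l\ge0$. Let $Y_l\ge0$ be the height of $s^*_{l+1}$ over the side $w_l$. By \eqref{eq:line},
\begin{equation}\label{eq:jacobi}
\frac{\cos\bar\theta_{l+1}}{\cos\theta_l}\,u_{l+1}=u_l+Y_l\Delta_l .
\end{equation}

The flight of $\Phi^iy^k$ and its limit both pass through $v$, so $u_i(y^k)=-Y(v)\Delta_i$. The point $s_{i+1}(y^k)$ lies on $\partial P$ and on the ray of this flight, and is not its starting point. It therefore does not come before $v$, and in the limit $Y_i\ge Y(v)$. Now \eqref{eq:jacobi} gives $u_{i+1}(y^k)\ge0$, and then $u_j(y^k)\ge0$. As $u_j$ is strictly increasing on $\gamma^k$, we get $u_j(z^k)>0$. But $u_j(z^k)=-Y(v')\Delta_j\le0$, a contradiction.
\end{proof}

Let $Z_n=\sup_B\sum_\gamma\kappa_\gamma$, where the sum is over the pieces of order $n$ of $B$.

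\begin{proposition}\label{pr:sum}
There is $C_1$ such that for every $m\ge 1$ there is $\delta_m>0$ for which the pieces of order $m$ satisfy
\begin{equation}\label{eq:sum}
\sum_\gamma\kappa_\gamma^{1/2}\le C_1m\qquad\text{whenever }|B|<\delta_m .
\end{equation}
Moreover, $\limsup_n\frac1n\log Z_n\le0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:branch}, in a short beam at most one regular piece of each order is cut. So there are at most $md$ regular pieces of order $m$, each with $\kappa_\gamma\le C$. The others contribute at most $Cd^m\zeta^{1/2}$ by Lemma~\ref{le:expansion}. Taking $\zeta=d^{-2m}$ gives \eqref{eq:sum}.

Next, let $\WW$ be a set of words $w_0\dots w_m$. Suppose that the sum of $\kappa_\gamma$ over the pieces with itinerary in $\WW$ is at most $a$ for beams shorter than $\delta_m$. By subdivision, it is at most $a(1+|B|/\delta_m)$ for every beam. Let $z_k$ be the sum of $\kappa_\gamma$ over the pieces of order $km$ of $B$ whose $k$ successive words all belong to $\WW$. Since $\sum\kappa_\gamma|\Phi^{km}\gamma|\le|B|$,
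\begin{equation}\label{eq:growth}
z_0=1,\qquad z_{k+1}\le a\,(z_k+|B|/\delta_m).
\end{equation}
When $\WW$ contains all words we may take $a=Cm$. Hence $\limsup\frac1n\log Z_n\le\frac1m\log(Cm)$ for every $m$.
\end{proof}

We now compare nearby beams. Let $I$ be an interval in a side, let $\eps=|\theta-\theta'|$, and fix a word $w_0\dots w_m$. Let $\kappa,\kappa'$ be the coefficients of the corresponding pieces of $I\times\{\theta\}$ and $I\times\{\theta'\}$, and let $J,J'$ be the intervals of the side $w_m$ covered by their images. For a missing piece we take the empty interval and coefficient zero.

\begin{lemma}\label{le:match}
We have $\kappa|J\setminus J'|\le C_m\eps$. If both pieces exist, then $|\kappa-\kappa'|\le C_m\eps$, and the angles of their images differ by at most $\lambda^m\eps$.
\end{lemma}

\begin{proof}
The second sentence follows from \eqref{eq:kappa} and the Lipschitz property of $f$. For the first we use induction, writing $J_l,J'_l,\kappa_l$ for the objects at time $l$. If $J_l'=\emptyset$, then $\kappa_{l+1}|J_{l+1}|\le\kappa_l|J_l\setminus J_l'|$.

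Otherwise let $t,t'$ be the two angles at time $l$, and take $r\in J_{l+1}$. Suppose that $g_t(r)$ lies in $J'_l$ and is farther than $C\eps$ from the endpoints of $J_l'$ and from the critical points. Then $g_{t'}(r)\in J'_l$, and by \eqref{eq:stable} its flight ends on $w_{l+1}$, necessarily at $r$. Thus $g_t(J_{l+1}\setminus J'_{l+1})$ is covered by $J_l\setminus J_l'$ and a set of length $C\eps$. Multiply by $\kappa_l\le C$.
\end{proof}

A \emph{beam function} is a function $H$ on beams that is additive under subdivision, such as $H_\phi(B)=\int_B\phi\,ds$. For $0\le\alpha\le1$ put
\[
\|H\|_\alpha=\sup\frac{|H(B)|}{|B|^\alpha},\qquad
[H]_\alpha=\sup\frac{|H(I\times\{\theta\})-H(I\times\{\theta'\})|}{|\theta-\theta'|^\alpha}.
\]

\begin{lemma}\label{le:LY}
Let $H_w$ be beam functions indexed by the words $w_0\dots w_m$, and let $H(B)=\sum_\gamma\kappa_\gamma H_{w(\gamma)}(\Phi^m\gamma)$, the sum being over the pieces of order $m$. Then for $0<\alpha\le1$,
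\[
[H]_\alpha\le Z_m\lambda^{\alpha m}\max_w[H_w]_\alpha+C_m\max_w\|H_w\|_\alpha .
\]
\end{lemma}

\begin{proof}
Fix $w$. The interval $J\cap J'$ contributes at most $\kappa(\lambda^m\eps)^\alpha[H_w]_\alpha+|\kappa-\kappa'|\,\|H_w\|_\alpha$ to the difference. The set $J\setminus J'$ consists of at most two intervals, and contributes at most $2\kappa^{1-\alpha}(C_m\eps)^\alpha\|H_w\|_\alpha$. The same holds for $J'\setminus J$. Now sum over $w$.
\end{proof}

Let $\BB$ be the space of beams, with the side, the endpoints and the angle as coordinates. It is locally compact, and the sets $K_\delta=\{|B|\ge\delta\}$ are compact. Let $Q_B$ be the law of the itinerary under $\Leb_B$.

\begin{proposition}\label{pr:TV}
The map $B\mapsto Q_B$ is continuous in total variation.
\end{proposition}

\begin{proof}
Fix $m$ with $Z_m\lambda^m\le1/2$. Let $L_k$ be the supremum of $[H_\phi]_1$ over the functions $\phi$ of $w_0,\dots,w_{km}$ with $|\phi|\le1$. Then $L_0=0$, and $L_{k+1}\le L_k/2+C_m$ by Lemma~\ref{le:LY}. So $L_k$ is bounded, and the measure $|B|Q_B$ is Lipschitz in the angle. It is clearly Lipschitz in the endpoints.
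\end{proof}

\section{Existence and basins of SRB measures}\label{se:srb}

\subsection{The chain of beams}
For $x\in B$, let $B_n(x)$ be the image under $\Phi^n$ of the piece of order $n$ containing $x$. Under $\Leb_B$, given $B_0,\dots,B_n$, the point $x_n$ is uniformly distributed in $B_n$. Hence $(B_n)$ is a Markov chain on $\BB$ with transition operator
\[
\mathsf PG(B)=\sum_\gamma\frac{|\gamma|}{|B|}\,G(\Phi\gamma),
\]
the sum being over the pieces of order one. By Lemma~\ref{le:match} with $m=1$, the operator $\mathsf P$ preserves bounded continuous functions.

Let $\nu$ be an ergodic stationary probability of the chain. Then
\[
\mu_\nu=\int\Leb_B\,d\nu(B),\qquad Q_\nu=\int Q_B\,d\nu(B)
\]
are invariant under $\Phi$ and under the shift $\mathsf S$, respectively, and $Q_\nu$ is ergodic. By Proposition~\ref{pr:TV},
\begin{equation}\label{eq:ac}
Q_B\ll Q_\nu\qquad\text{for every }B\in\supp\nu .
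\end{equation}
Call $\nu$ \emph{hyperbolic} if oblique flights have positive probability. In that case let $\mathcal G_\nu$ be the set of itineraries generic for $Q_\nu$. Otherwise let $\mathcal G_\nu$ be the set of trapped itineraries. In both cases $\mathcal G_\nu$ is shift invariant and $Q_\nu(\mathcal G_\nu)=1$.

\begin{lemma}\label{le:srb}
If $\nu$ is hyperbolic, then $\mu_\nu$ is an ergodic SRB measure, and its basin contains every point with itinerary in $\mathcal G_\nu$. For each $\delta>0$, only finitely many measures $Q_\nu$ come from ergodic $\nu$ whose support meets $K_\delta$.
\end{lemma}

\begin{proof}
Suppose that two orbit segments share the sides $w_{-k},\dots,w_k$, and that $m$ of their last $k$ flights are oblique. Their angles at time $j$ differ by at most $\pi\lambda^{k+j}$. Therefore
\[
s_j-s_j'=g_{\theta_j}(s_{j+1})-g_{\theta_j}(s'_{j+1})+O(\lambda^{k+j}).
\]
Iterating and using Lemma~\ref{le:expansion}, we get
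\begin{equation}\label{eq:coding}
|x_0-x_0'|\le C\lambda^k+Ce^{-cm}.
\end{equation}
So for continuous $\phi$ and large $k$, the value $\phi(x_k)$ is uniformly close to a function of $w_0,\dots,w_{2k}$, except on a set of words of small $Q_\nu$-measure. It follows that every point with generic itinerary is in the basin of $\mu_\nu$. This applies to $\mu_\nu$-almost every point, so $\mu_\nu$ is ergodic. Its exponent is positive by Lemma~\ref{le:expansion}, and its conditional measures are absolutely continuous by construction.

Distinct measures $Q_\nu$ are mutually singular. The last claim thus follows from \eqref{eq:ac}, Proposition~\ref{pr:TV} and the compactness of $K_\delta$.
\end{proof}

\begin{lemma}\label{le:long}
For every $h>0$ there is $\delta>0$ with the following property. In every beam, for almost every $x$ with $\chi(x)>h$, the set $\{n:B_n(x)\in K_\delta\}$ has positive upper density.
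\end{lemma}

\begin{proof}
Choose $m$ with $2C_1m\le e^{hm/8}$, and let $\delta=\delta_m$. For an arbitrary beam the sum in \eqref{eq:sum} is at most $Cd^m$. Choose $\eps>0$ with $(Cd^m)^\eps\le e^{hm/8}$.

Let $E_k$ be the set of $x\in B$ such that $\kappa_{km}(x)\le e^{-hkm}$ and at most $\eps k$ of the beams $B_0,B_m,\dots,B_{(k-1)m}$ belong to $K_\delta$. Sum over the pieces forming $E_k$, grouped by the set of times at which these visits occur. As $|\gamma|\le\kappa_\gamma$,
\[
|E_k|\le e^{-hkm/2}\sum_\gamma\kappa_\gamma^{1/2}\le e^{-hkm/2}\,2^k(C_1m)^k(Cd^m)^{\eps k}\le e^{-hkm/4}.
\]
So almost every $x$ lies in only finitely many $E_k$. If $\chi(x)>h$, then $\kappa_{km}(x)\le e^{-hkm}$ for infinitely many $k$, because $\kappa_{n+j}\le C\kappa_n$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}(1) and (2)}
By Lemma~\ref{le:srb}, there are only countably many sets $\mathcal G_\nu$. Fix a beam $B$. Almost every $x\in B$ has the following two properties.

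First, for each of these sets, $Q_{B_n(x)}(\mathcal G_\nu)$ tends to $1$ if the itinerary of $x$ is in $\mathcal G_\nu$, and to $0$ otherwise. This is L\'evy's zero--one law.

Second, every vague limit $\rho$ of the measures $\frac1n\sum_{j<n}\delta_{B_j(x)}$ is stationary. We argue as in \cite{Br}. By the law of large numbers for bounded martingale differences, the averages of $G(B_{j+1})-\mathsf PG(B_j)$ tend to zero for a countable dense set of compactly supported continuous $G$, hence for all of them. If $G\ge0$, then $\mathsf PG$ is continuous and nonnegative, so $\int\mathsf PG\,d\rho\le\int G\,d\rho$. Thus $\rho\mathsf P\le\rho$, and equality holds because the total masses agree.

Suppose that $\chi(x)>0$. By Lemma~\ref{le:long}, we may assume that some limit $\rho$ is nonzero. By the ergodic decomposition, $\supp\rho$ contains the support of an ergodic stationary probability $\nu$. A subsequence of $B_n(x)$ therefore converges to a beam in $\supp\nu$. Along it $Q_{B_n(x)}(\mathcal G_\nu)\to1$, by \eqref{eq:ac} and Proposition~\ref{pr:TV}. So the itinerary of $x$ belongs to $\mathcal G_\nu$. As $x$ is not trapped, $\nu$ is hyperbolic and $x$ is in the basin of $\mu_\nu$. Together with \eqref{eq:zero}, this proves (1) on every beam, and hence in the phase space by Fubini's theorem.

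Let $\mu$ be any SRB measure. Since (1) holds on every beam, the basins of the measures $\mu_\nu$ have full $\mu$-measure. By invariance and dominated convergence, $\mu$ is the convex combination of the $\mu_\nu$ weighted by the $\mu$-measures of their basins. In particular there are no other ergodic SRB measures. Finally, if $\mu_\nu$ has exponent larger than $h$, then $\nu(K_\delta)>0$ for the $\delta$ of Lemma~\ref{le:long}. Lemma~\ref{le:srb} leaves only finitely many such measures.\qed

\section{Mixing and periodic points}\label{se:mixing}

Here we prove Theorem~\ref{th:A}(3). Fix a hyperbolic $\nu$, and write $\mu=\mu_\nu$ and $Q=Q_\nu$.

\subsection{Bernoulli components}
Choose an open set $O\subset\BB$ with $\nu(O)>0$ such that $|Q_B(A)-Q_{B'}(A)|\le1/2$ for all $B,B'\in O$ and all events $A$. Let $A$ be a tail event with $Q(A)>0$. Along the stationary chain,
\begin{equation}\label{eq:levy}
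Q_{B_n}(\mathsf S^nA)\to1_A\quad\text{almost surely},
\end{equation}
and $B_n\in O$ infinitely often. So for some $n$ we have $Q_B(\mathsf S^nA)>1/4$ on $O$, whence $Q(A)=Q(\mathsf S^nA)\ge\nu(O)/4$. The tail $\sigma$-algebra therefore consists of finitely many atoms $A_1,\dots,A_k$. By ergodicity they are permuted cyclically.

Using \eqref{eq:levy} along multiples of $k$, and stationarity, we get $Q_B(A_j)\in\{0,1\}$ for $\nu$-almost every $B$. Let $\nu_j$ be $\nu$ conditioned on $Q_B(A_j)=1$. The measures $\mu_j=\int\Leb_B\,d\nu_j$ are permuted cyclically by $\Phi$, and their average is $\mu$.

The measure $Q_j=Q(\,\cdot\mid A_j)$ is exact for $\mathsf S^k$. By \eqref{eq:ac}, it follows that $\mathsf S^{kn}_*Q_B\to Q_j$ in total variation for $\nu_j$-almost every $B$. In the two-sided stationary chain, the law of the future itinerary given the past is $Q_{B_0}$. So the process of blocks of $k$ sides is weak Bernoulli under $Q_j$. Weak Bernoulli processes are isomorphic to Bernoulli shifts \cite{FO}. By \eqref{eq:coding}, this process is isomorphic to the natural extension of $(\Phi^k,\mu_j)$.

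\subsection{Decay of correlations}
Suppose that $\supp\mu\cap\overline\PP=\emptyset$. Then there is $N$ such that $\mu$-almost no orbit has a run of length $N$. Let $m$ be a multiple of $k$, and let $\WW$ be the set of words $w_0\dots w_m$ without such a run. For these words $\kappa_\gamma\le Ce^{-cm/N}$. By Proposition~\ref{pr:sum}, we can choose $m$ so that $Z_m\lambda^{m/2}\le1/4$ and \eqref{eq:growth} holds with $a=1/16$. Constants may now depend on $m$. We get
\begin{equation}\label{eq:zn}
z_n\le16^{-n}+C|B| .
\end{equation}

Let $\mathcal H$ be the Banach space of beam functions with finite norm $\|H\|=\|H\|_{1/2}+\eps[H]_{1/2}$, where $\eps>0$ is small. Its unit ball is compact for $\|\cdot\|_0$ by the Arzel\`a--Ascoli theorem. Define
\[
TH(B)=\sum_{w(\gamma)\in\WW}\kappa_\gamma H(\Phi^m\gamma).
\]
By \eqref{eq:zn}, $\|T^nH\|_0\le C\|H\|_0$. If $|B|<\delta_m$, the Cauchy--Schwarz inequality gives
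\[
|TH(B)|\le\|H\|_{1/2}\sum_{w(\gamma)\in\WW}(\kappa_\gamma|\gamma|)^{1/2}\le\tfrac14\|H\|_{1/2}|B|^{1/2}.
\]
Hence $\|TH\|_{1/2}\le\frac14\|H\|_{1/2}+C\|H\|_0$. With Lemma~\ref{le:LY} and $\eps$ small, we obtain $\|TH\|\le\frac12\|H\|+C\|H\|_0$.

These are the hypotheses of the theorem of Ionescu Tulcea and Marinescu \cite{ITM}. It yields $T^n=\sum_zz^n\Pi_z+R^n$, where the sum is finite, $|z|=1$, the $\Pi_z$ are bounded, and $\|R^n\|$ decays exponentially.

For $\nu$-almost every $B$, all pieces have their words in $\WW$. So \eqref{eq:zn} says that $V(B)=1/|B|$ satisfies $\mathsf P^{mn}V\le16^{-n}V+C$ almost everywhere. Applying stationarity to truncations of $V$ and letting $n\to\infty$ gives $\int V\,d\nu<\infty$.

Let $\phi,\psi$ be Lipschitz, and let $r<m$ be a multiple of $k$. By Lemma~\ref{le:LY}, $H=H_{\phi\circ\Phi^r}$ belongs to $\mathcal H$. Moreover,
\[
\int\psi\cdot\phi\circ\Phi^{mn+r}\,d\mu_j=\int\frac1{|B|}\Big(\int_B\psi\,d(T^nH)\Big)\,d\nu_j(B).
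\]
Integration by parts bounds the inner Stieltjes integral by $C\|\psi\|_{\rm Lip}\|T^nH\|_0$. So the left-hand side equals $\sum_zc_zz^n$, up to an exponentially small multiple of $\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}$. By mixing, the almost periodic sequence $\sum_zc_zz^n$ converges to $\int\phi\,d\mu_j\int\psi\,d\mu_j$, and hence equals this constant. The H\"older case follows by approximation with Lipschitz functions.

\subsection{Periodic points}
Along an orbit, let $I_n$ be the interval of points of the side $w_n$ that reach $w_{n+1}$ with angle $\theta_n$. Let $r_n$ be the distance from $s_n$ to its endpoints. In any beam, the set $\{r_n<\eps\}$ has length at most $2d\eps Z_n$. Since $\sum Z_n\lambda^n<\infty$, almost every point has $r_n\ge r\lambda^n$ for all $n$ and some $r>0$.

The map $(B,x)\mapsto(B_1(x),\Phi x)$ preserves the measure $d\Leb_B(x)\,d\nu(B)$. So for almost every $(B,x)$ there are times $n\to\infty$ along which $B_n\to B$ and $\eps:=|x_n-x_0|\to0$. Also $\kappa_n\to0$. Take such a large $n$, and a closed interval $J$ centred at $s_n$, of length independent of $n$, whose double lies in $B_n$.

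Extend $f$ by constants to $\mathbb R$. The composition of the maps $\theta\mapsto f(\beta_{w_jw_{j+1}}-\theta)$, $j<n$, is a contraction. Its fixed point $\theta_0^*$ has iterates satisfying $|\theta_j^*-\theta_j|\le C\eps\lambda^j$. Pull back a point $s\in J$ along the word $w_0\dots w_n$, using the maps $g_{\theta_j}$ to get points $\tilde s_j$, and the maps $g_{\theta^*_j}$ to get points $s^*_j$.

The point $\tilde s_j$ is the midpoint of $s_j$ and another point of $I_j$, so it is at least $r\lambda^j/2$ from the endpoints of $I_j$. As in the proof of \eqref{eq:coding}, backward induction gives $|s^*_j-\tilde s_j|\le C\eps\lambda^j$. By \eqref{eq:stable}, the interval $I_j$ loses length at most $C\eps\lambda^j$ when $\theta_j$ is replaced by $\theta_j^*$. So for small $\eps$ the points $(s_j^*,\theta_j^*)$ form a true orbit segment.

Finally $|s_0^*-s_n|\le\kappa_n+C\eps$, so the continuous map $s\mapsto s_0^*$ sends $J$ into itself. Its fixed point gives a periodic point within $\kappa_n+C\eps$ of $x$. This completes the proof of Theorem~\ref{th:A}.\qed

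\section{Finiteness of the number of SRB measures}\label{se:finite}

Let $x$ be based at the point with abscissa $\xi$ on the closure of a wall. Let $L$ be the distance between the two walls. If they were infinite, the orbit of $x$ would have tilts $\varphi_0,\varphi_1,\dots$ and would converge to the abscissa
\[
\Xi(x)=\xi+L\sum_{i\ge0}\tan\varphi_i .
\]

\begin{defn}\label{de:connection}
Let $x_0,\dots,x_n$ be a limit of orbit segments that have the same itinerary and whose angles of incidence stay away from $\pm\pi/2$. It is a \emph{parabolic connection} if
\begin{enumerate}
\item $w_0$ is a wall, $s_0$ is one of its endpoints, and $\theta_0=0$;
\item at least one flight is oblique;
\item $w_n$ is a wall, and $\Xi(x_n)$ is the abscissa of an edge of its channel.
\end{enumerate}
\end{defn}

\subsection{Growth lemma}
We divide orbits into \emph{steps}. A step consists of as many consecutive channel flights as possible (perhaps none), followed by one more flight. Its \emph{duration} $\tau$ is the number of its flights. Only trapped orbits have an incomplete step. Pieces of $n$ steps are defined by itineraries as before, and we put $p_\gamma=|\gamma|/|B|$.

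By Lemma~\ref{le:run}, any $2d+1$ consecutive steps contain an oblique flight. So pieces of $n$ steps satisfy
\begin{equation}\label{eq:steps}
\kappa_\gamma\le Ce^{-cn}.
\end{equation}
A step is \emph{$\eta$-deep} if it begins on a wall and its last flight has $|\theta|<\eta$. The other steps have duration bounded in terms of $\eta$.

\begin{lemma}\label{le:onestep}
The pieces of one step of any beam satisfy
\[
\sum_\gamma p_\gamma^{1/2}\le C_2,\qquad\sum_\gamma p_\gamma\tau_\gamma\le C|B|^{-1/2}.
\]
If $B$ is short enough in terms of $\eta$, at most $2d$ of them are not $\eta$-deep.
\end{lemma}

\begin{proof}
This is clear if $B$ is not on a wall. Otherwise, the points of the wall that make exactly $j$ channel flights lie in an interval $\Lambda_j$ of length $L|\tan\varphi_j|$. These intervals are adjacent, $|\Lambda_{j+1}|\le\lambda|\Lambda_j|$, and each $B\cap\Lambda_j$ splits into at most $d$ pieces.

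Let $j_0$ be the first index for which $\Lambda_{j_0}$ meets $B$. If $\Lambda_{j_0+2}$ meets $B$, then $\Lambda_{j_0+1}$ lies in $B$. Hence $|B\cap\Lambda_{j_0+i}|\le\lambda^{i-1}|B|$ for $i\ge1$, which gives the first bound. The second follows from $|B\cap\Lambda_j|/|B|\le(C\lambda^j/|B|)^{1/2}$. Finally, a beam shorter than $L\tan\eta$ meets at most two of the $\Lambda_j$ with $|\varphi_j|\ge\eta$.
\end{proof}

\begin{lemma}\label{le:deep}
Suppose that there is no parabolic connection. For all $n$ and $\zeta>0$ there is $\eta>0$ such that no $\zeta$-regular orbit segment of $n$ steps contains two $\eta$-deep steps.
\end{lemma}

\begin{proof}
Take counterexamples with $\eta\to0$. Along a subsequence there are two steps that begin on walls, whose last flights have angles tending to zero, and between which the itinerary is a fixed finite word. Let $x_0$ start the last flight of the first of these steps, and let $x_l$ start the second step. We may assume that $x_0,\dots,x_l$ converge. A flight with small tilt can leave a channel only from near an edge, and the drift remaining after it is small. So the limit satisfies (1) and (3) of Definition~\ref{de:connection}.

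Suppose that all flights from $x_0$ to $x_l$ are parallel, say with positive tilt. The first one crosses the right edge $\xi=\xi_1$ of the first channel. The right edge $\xi=\xi_2$ of the second channel lies to the right of $x_l$, so $\xi_2>\xi_1$. But the total drift after $x_0$ is $O(|\theta_0|)$, so $\xi_2-\xi_1\to0$. This is impossible, since there are finitely many edges. Thus (2) holds too, and the limit is a parabolic connection.
\end{proof}

\begin{proposition}[Growth lemma]\label{pr:growth}
Suppose that there is no parabolic connection. There are $n$ and $\delta>0$ such that the pieces of $n$ steps of every beam shorter than $\delta$ satisfy $\sum_\gamma(p_\gamma\kappa_\gamma)^{1/2}\le1/2$.
\end{proposition}

\begin{proof}
We choose $n$, $\zeta$, $\eta$ and $\delta$ in this order, with $\eta$ given by Lemma~\ref{le:deep}. By Lemmas~\ref{le:expansion} and~\ref{le:onestep}, the pieces that are not $\zeta$-regular contribute at most $C\zeta^{1/2}C_2^n$.

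A regular step multiplies lengths by at most $1/\zeta$. So for small $\delta$, the images of regular pieces of at most $n$ steps are as short as we wish.

Consider, in a short beam, the regular pieces of $i\le n$ steps none of which is deep. Their order is bounded in terms of $n$ and $\eta$, so Lemma~\ref{le:branch} applies. Among these pieces, only the one adjacent to $e$ can contain more than one such piece of $i+1$ steps. By Lemma~\ref{le:onestep} it contains at most $2d$. Hence their number is at most $1+2dn$.

By Lemma~\ref{le:deep}, a regular piece of $n$ steps has at most one deep step. Fix its position, apply the above count before and after it, and apply Lemma~\ref{le:onestep} to the step itself. This gives $\sum p_\gamma^{1/2}\le(n+1)C_2(1+2dn)^2$ over the regular pieces. By \eqref{eq:steps}, the whole sum is at most
\[
Cn^3e^{-cn/2}+C\zeta^{1/2}C_2^n .
\]
Choose $n$ so that the first term is at most $1/4$, and then $\zeta$ so that the second is too.
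\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}
Let $B^{(j)}(x)$ be the beam containing the orbit of $x\in B$ after $j$ steps. Put $U_j=|B^{(j)}|^{-1/2}$, with $U_j=0$ if the $j$th step is not completed. Then
\[
\int U_j\,d\Leb_B=|B|^{-1/2}\sum_\gamma(p_\gamma\kappa_\gamma)^{1/2},
\]
the sum being over the pieces of $j$ steps. Proposition~\ref{pr:growth} and Lemma~\ref{le:onestep} give $\int U_{j+n}\le\frac12\int U_j+C$. So $\limsup_j\int U_j\,d\Leb_B\le C$, with $C$ independent of $B$.

Let $\tau_j$ be the duration of the $j$th step. By Lemma~\ref{le:onestep} and Fatou's lemma, the function $\bar\tau=\liminf_j(\tau_1+\dots+\tau_j)/j$ satisfies
\[
\int_{\{\text{not trapped}\}}\bar\tau\,d\Leb_B\le C .
\]
By \eqref{eq:steps}, $\chi\ge c/\bar\tau$. So almost every point that is not trapped has $\chi>0$, and lies in the basin of an ergodic SRB measure by Theorem~\ref{th:A}. Almost every trapped point converges to an orbit of period two. Applying the same inequality to a $\nu$-typical beam shows that every ergodic SRB measure $\mu_\nu$ has exponent at least $c/C$. By Theorem~\ref{th:A}(2), there are finitely many of them.

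It remains to exclude connections. In case (a) there are no channels. In case (b), the first oblique flight of a connection would start with $\theta=0$ and have angle of incidence $\pm\pi/2$, which is not allowed.

In case (c), fix the itinerary, the starting point and the final edge of a connection occurring for some $\sigma$. There are countably many choices. As $\theta_0=0$ and $\theta_{j+1}=\sigma(\beta_{w_jw_{j+1}}-\theta_j)$, the tilt of $x_n$ is a real polynomial $p(\sigma)$. It is nonzero, because some flight is oblique. By \eqref{eq:line}, $s_n$ is a meromorphic function of $\sigma\in\mathbb C$. So condition (3) says that
\[
D(\sigma)=\sum_{i\ge0}\tan\big(\sigma^ip(\sigma)\big),
\]
which is meromorphic in the unit disc, takes the same value as a certain function meromorphic in $\mathbb C$. If this happened for uncountably many $\sigma\in(0,1)$, the two functions would coincide. The next lemma rules this out.\qed

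\begin{lemma}
If $p$ is a nonzero real polynomial, then $D$ has no meromorphic extension to a neighbourhood of $\sigma=1$.
\end{lemma}

\begin{proof}
Suppose that it has one. Changing the sign of $p$, assume that $p(1)\ge0$. We may also replace $p$ by $\sigma^Np$, since this removes finitely many meromorphic terms.

Let $p(1)<\pi/2$. Write $\tan u=\sum_{k\text{ odd}}c_ku^k$, where $c_k\asymp(2/\pi)^k$. In the disc near $1$ we have $D=\sum_kc_kp^k/(1-\sigma^k)$. For large odd $m$ and $\omega=e^{2\pi i/m}$, dominated convergence gives
\[
\lim_{t\uparrow1}(1-t)D(t\omega)=\sum_{k\text{ odd},\ m\mid k}\frac{c_k\,p(\omega)^k}{k}.
\]
This is nonzero, because $p(\omega)\ne0$ and the first term dominates. So poles of $D$ accumulate at $1$, a contradiction.

If $p(1)\ge\pi/2$, we can arrange that $p>0$ and $p'>0$ on some interval $[\sigma_0,1]$. Let $p(1)>\pi/2$. For each large $i$ there is $\sigma_i\in(\sigma_0,1)$ with $\sigma_i^ip(\sigma_i)=\pi/2$, and $\sigma_i\to1$. Every term of $D$ with a pole at $\sigma_i$ has negative residue there. Again poles accumulate at $1$.

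Finally let $p(1)=\pi/2$, and put $t=1-\sigma$. On $[\sigma_0,1)$ all terms are positive, and $t\tan(\sigma^ip)\to(p'(1)+i\pi/2)^{-1}$ as $t\to0$. By Fatou's lemma, $tD\to\infty$. By convexity of the tangent, the terms with $i\ge I$ add up to at most $\tan(\sigma^Ip)/t$. Hence $\limsup t^2D\le(p'(1)+I\pi/2)^{-1}$ for every $I$, that is, $t^2D\to0$. No meromorphic function has both properties.
\end{proof}

\section{Examples}\label{se:examples}

We use Cartesian coordinates $(\xi,y)$ and do not normalize the perimeter. The tilt of a flight is now its angle with the vertical, positive if $\xi$ increases. A side with slope $-\tan\alpha$ changes tilts by
\begin{equation}\label{eq:tilt}
\varphi\mapsto\alpha+f(\alpha+\varphi)\qquad\text{or}\qquad\varphi\mapsto-\alpha-f(\alpha-\varphi),
\end{equation}
according as the table lies above or below it. We describe an upward flight by $(u,\varphi)$, where $u$ is the abscissa at which its line meets $y=1$.

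\subsection{A table with a parabolic connection}
Let $f$ be as in Theorem~\ref{th:C}, and put $\sigma=f'(0)$ and $q=\sigma/(1-\sigma)$. Suppose that an upward flight $(u,\varphi)$ goes on bouncing between the \emph{ceiling} $y=1$ and the \emph{floor} $y=0$. The next upward flight has tilt $F(\varphi)=f(-f(-\varphi))$, and the orbit converges to an abscissa
\[
z=u+\Psi(\varphi),
\]
which is the same for all its upward flights. The functions $F$ and $\Psi$ are $C^1$, nondecreasing, and positive for $\varphi>0$. They vanish at $0$, with $F'(0)=\sigma^2$ and $\Psi'(0)=q$.

Take small parameters $\beta>0$ and $h\in[-h_0,h_0]$. Let $E$ be the line through $v=(0,1)$ with slope $-\tan\beta$. It reflects the vertical ray arriving at $v$ into a ray with tilt $-a$, where $a=\beta+f(\beta)$. This ray passes through $p=(-(1-h)\tan a,\,h)$.

There is a unique $\varphi_*\in(0,a)$ such that the upward flight $(u_*,\varphi_*)$ from $p$ has $z=0$. It is given by
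\[
u_*=(1-h)(\tan\varphi_*-\tan a)=-\Psi(\varphi_*).
\]
There is also a unique $\beta'\in(0,a)$ with $\beta'+f(\beta'-a)=\varphi_*$. Let $E'$ be the line through $p$ with slope $-\tan\beta'$. All these objects depend continuously on $(\beta,h)$.

The table $P$ is bounded above by the ceiling and $E$. It is bounded below by $E'$ for $\xi<\xi_0$ and by the floor for $\xi>\xi_0$, where $\xi_0=-a(1+\sigma^2)/2$. Counting the vertical side at $\xi_0$, it has at most five sides.

As $\beta,h\to0$, in the coordinates $(\xi/a,y)$ the points $p$ and $(u_*,1)$ tend to $(-1,0)$ and $(-\sigma,1)$. The vertical side shrinks to a point of the floor with abscissa strictly between $-1$ and $-\sigma$. Hence, for small $h_0$ and $\beta$, the flights from $v$ to $p$ and from $p$ to $(u_*,1)$ are unobstructed. They start a parabolic connection from the edge $\xi=0$ to itself.

An upward flight $(u,\varphi)$ from the floor, with $u,\varphi>0$ small, hits $E$ and then $E'$. It leaves $E'$ as an upward flight with data
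\begin{equation}\label{eq:loop}
z'=Au+A'\varphi+o(u+\varphi),\qquad|\varphi'-\varphi_*|\le\lambda^2\varphi .
\end{equation}
The coefficients are continuous in $(\beta,h)$, and
\[
A=\frac{\cos f(\beta)}{\cos\beta}\cdot\frac{\cos f(\beta'-a)}{\cos(\beta'-a)}\cdot\frac1{\cos\varphi_*}>1 .
\]
As $\beta\to0$, the two mirrors become horizontal, at heights $1$ and $h$. So $A\to1$ and $A'\to(1-h)(\sigma+\sigma^2)+\sigma^2q$, uniformly in $h$. In terms of $b=1-A'/q$,
\begin{equation}\label{eq:limit}
A\to1,\qquad b\to h(1-\sigma^2).
\end{equation}

\subsection{Proof of Theorem~\ref{th:C}(1)}
By \eqref{eq:limit} and the intermediate value theorem in $h$, we can fix the parameters so that
\begin{equation}\label{eq:tuning}
1<A<2,\qquad b=(A-1)\frac{1-\sigma^2}{1+\sigma^2}.
\end{equation}
Choose $r$ with $b<r<b/(A-1)$. Then $Ar-b<r$, and $\sigma^2<1-r<1+r<\sigma^{-2}$. Put $\varphi_n=F^n(\varphi_*)$, so that $\varphi_n\to0$ and $\varphi_{n+1}/\varphi_n\to\sigma^2$. Let $R_n$ be the open set of flights leaving $E'$ with
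\[
|\varphi-\varphi_*|<\varphi_n,\qquad z=q\varphi_n(1+t),\quad|t|<r .
\]
We claim that, for large $n$, every nonsingular orbit starting in $R_n$ returns to $R_n$. Below, $o(1)$ is uniform on $R_n$ as $n\to\infty$.

The orbit bounces between ceiling and floor until the first upward flight with $u>0$. The $k$th upward flight after the initial one has tilt $F^k\varphi$ and $u=z-\Psi(F^k\varphi)$. Since $|F^k\varphi-\varphi_k|\le\lambda^{2k}\varphi_n$, we have $F^k\varphi=\varphi_k(1+o(1))$ for $|k-n|\le1$. So the orbit leaves the channel at $k=n$ or at $k=n+1$.

If $k=n$, then $u=q\varphi_n(t+o(1))$ and $t>-o(1)$. By \eqref{eq:loop}, the new value of $t$ is
\[
t'=At-b+o(1).
\]
If $k=n+1$, then $u=q\varphi_n(1+t-\sigma^2+o(1))$ and $t<o(1)$. By \eqref{eq:loop} and \eqref{eq:tuning},
\[
t'=A(1+t-\sigma^2)+\sigma^2(1-b)-1+o(1)=At+b+o(1).
\]
In both cases $|t'|\le\max(b,Ar-b)+o(1)<r$, and $|\varphi'-\varphi_*|<\varphi_n$. This proves the claim.

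Each return takes $2n+O(1)$ flights and includes an oblique one, so $\chi>0$ on $R_n$. By Theorem~\ref{th:A}, some point of $R_n$ lies in the basin of an ergodic SRB measure $\mu_n$. The sum of $|\theta|$ over one return lies between two positive constants independent of $n$. Hence $\int|\theta|\,d\mu_n\asymp1/n$, and infinitely many of the $\mu_n$ are distinct.\qed

\subsection{Proof of Theorem~\ref{th:C}(2)}
Take $h=h_0$. By \eqref{eq:limit}, for small $\beta$ we have $0<b<1$ and $A-1<b\sigma^2/2$. Consider the flights leaving $E'$ with $0<z<z_0$ and $|\varphi-\varphi_*|<\sqrt{z_0}$, where $z_0$ is small. Such an orbit, if nonsingular, leaves the channel with a tilt $\psi$ satisfying $\sigma^2z-o(z)\le q\psi\le z+o(z)$. By \eqref{eq:loop},
\[
z'=Az-(A-1+b)q\psi+o(z).
\]
Hence $0<z'<(1-b\sigma^2/4)z$ and $|\varphi'-\varphi_*|=O(z)$. So the orbit returns to this open set forever, with $z\to0$.

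It hits $E'$ infinitely often, so it does not converge to an orbit of period two. Its stays in the channel grow without bound, so its empirical measures converge to a measure carried by the two ends of the edge $\xi=0$. This is not an SRB measure.\qed

\subsection{A law that is not monotone}
The last example is reminiscent of Tsujii's piecewise expanding maps with singular ergodic properties \cite{Ts}.

\begin{proposition}\label{pr:nonmonotone}
There are a heptagon without parallel sides facing each other and a $C^\infty$ function $f$ with $f(0)=0$ and $\sup|f'|<1$ for which a set of points of positive Lebesgue measure has $\chi>0$ and lies in the basin of no SRB measure.
\end{proposition}

\begin{proof}
Take $\lambda<1$ close to $1$, and $\beta>0$ small. Choose $f$ with $f(0)=0$, $|f'|\le\lambda$, and $f(\theta)=\lambda(\beta-|\theta|)$ near $\pm\beta$.

Start from the isosceles triangle with apex $v=(0,1)$, upper sides of slopes $\pm\tan\beta$, and base on $y=\sin^2\beta$. Attach below the middle of the base a symmetric trapezoid whose bottom lies on $y=0$. Take the half-width of its opening between $\sin^2\beta\tan\beta$ and $\sin\beta\cos\beta$, and its lateral sides not parallel to the upper sides of the triangle.

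Follow the vertical ray from $(0,0)$ to $v$, and reflect it on the right upper side. It hits the base at $\xi=-\sin\beta\cos\beta$, rises vertically to the left upper side, and descends exactly to $(0,0)$, where it becomes vertical again. Reflection on the left upper side gives the symmetric loop.

By \eqref{eq:tilt}, the four reflections multiply perturbations of the tilt by $-\lambda,\lambda,\lambda,-\lambda$ in the first loop, and by $\lambda,-\lambda,-\lambda,\lambda$ in the second. So upward flights from the bottom with small $(u,\varphi)$ return as
\[
u'=Au+A_\pm\varphi+o(|u|+|\varphi|),\qquad\varphi'=\lambda^4\varphi,
\]
where $\pm$ is the sign of $u$ and $A=\cos^{-4}\beta$. As $\beta\to0$,
\[
A_+\to-\lambda-\lambda^2-\lambda^3+\lambda^4,\qquad A_-\to\lambda-\lambda^2+\lambda^3+\lambda^4 .
\]
Thus the ratio $t=u/\varphi$ evolves by a map as close as we wish to $t\mapsto t-2\operatorname{sign}t$ on $(-3,3)$. For small $\varphi_0$, the nonsingular orbits in the open set $\{|u|<3\varphi,\ 0<\varphi<\varphi_0\}$ return to it forever, with $\varphi\to0$. They have $\chi=-\log\cos\beta>0$. Their empirical measures accumulate only on measures carried by the finitely many collisions of the two loops.
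\end{proof}

\end{document}
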